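\documentclass[twocolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{A Short Proof of a Lower Bound on the Generalized Hamming Weights of AG Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bras-Amor\'os, Lee, and Vico-Oton bounded the Feng-Rao numbers $E_r$ of a numerical semigroup, and with them the generalized Hamming weights of algebraic-geometry codes, in terms of intervals of gaps. Their theorem is derived here from the stronger inequality $E_r\geq\min\{2r-2,\,r-1+g\}$, where $g$ is the genus. This inequality is proved from the definitions by writing down one increasing chain of gaps, and it is sharp for every $r$ and $g$. Short proofs are also given of their bound on the Frobenius number of an ideal and of its equality case.
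\end{abstract}

\section{Introduction}

The $r$-th generalized Hamming weight of a linear code is the least number of coordinates that can support a subcode of dimension $r$. Wei \cite{Wei} showed that these weights measure the information leaked on the wire-tap channel of type II. For the duals of one-point AG codes they are bounded from below by the order bounds of Heijnen and Pellikaan \cite{HePe}, which depend only on a Weierstrass semigroup. Farr\'an and Munuera \cite{FaMu} proved that the $r$-th order bound eventually exceeds the Goppa bound by a constant $E_r$, the $r$-th Feng-Rao number. This constant is defined for any numerical semigroup. It has been computed for some families, such as hyperelliptic semigroups \cite{FGL}, semigroups generated by intervals \cite{DFGL}, and semigroups with two generators \cite{DFGLtwo}.

For an arbitrary semigroup, the main theorem of Bras-Amor\'os, Lee, and Vico-Oton \cite[Theorem 11]{BLV} bounds $E_r$ by means of the number of long intervals of gaps; see also the survey \cite{survey}. Their proof starts from a bound on the Frobenius number of an ideal, obtained through Barucci's decomposition into irreducible ideals \cite{Barucci}. It then distinguishes whether an optimal set of $r$ elements contains a long run of consecutive integers. If it does, the run is located with an extremal lemma, and the divisors contributed by each interval of gaps are counted.

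In this note we show that none of these steps is needed. If $k>0$ small elements of the semigroup divide none of $r$ larger ones, then all the differences between the two sets are gaps, and there are at least $k+r-1$ such differences. This gives $E_r\geq\min\{2r-2,\,r-1+g\}$ for every semigroup of genus $g$ (Theorem~\ref{t:main}). The bound of \cite{BLV} is also a minimum of two terms, and each of them is at most the corresponding term here (Corollary~\ref{c:BLV}). To cover the other two theorems of \cite{BLV}, we begin with direct proofs of the bound for ideals and of its equality case (Theorems~\ref{t:ideal} and~\ref{t:equality}). The proof of Theorem~\ref{t:main} does not use them.

The idea comes from classical sources. Our chain of differences is the usual proof that $\#(A+B)\geq\#A+\#B-1$ for finite nonempty sets of integers \cite[Section 5.1]{TaoVu}. We use it in the way that its analogue for Riemann-Roch spaces is used to prove Clifford's theorem \cite[Section 1.6]{Stichtenoth}; see \cite{EKS} for singular curves. Indeed, for the weights of the codes themselves, the corresponding estimate already follows from Clifford's theorem, the Riemann-Roch theorem, and the gonality bound of \cite{YaKuSt,Munuera}. So we claim no new code parameters. What we prove is that the order bound satisfies this estimate, whether or not the semigroup comes from a curve.

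Counting separately the divisors below the smallest of the $r$ elements is a device from \cite{DFGL,DFGLtwo}. A Clifford theorem for numerical semigroups is given in \cite[Theorem 2.8]{CFMM}. It bounds from below the $r$-th element of the semigroup, which is only an upper bound for $E_r$. Relative Feng-Rao distances are the subject of the recent preprint \cite{CGLMS}, whose full text we have not been able to compare with this note.

\section{The largest integer outside an ideal}

Throughout, $\Lambda=\{\lambda_0=0<\lambda_1<\dots\}$ is a numerical semigroup, that is, a submonoid of ${\mathbb N}_0$ whose set of \emph{gaps} $H={\mathbb N}_0\setminus\Lambda$ is finite. Its \emph{genus} is $g=\#H$. The set of \emph{divisors} of $\lambda_i$ is
\[
D(i)=\{\lambda\in\Lambda:\lambda_i-\lambda\in\Lambda\}.
\]
An \emph{ideal} is a nonempty set $I\subseteq\Lambda$ with $I+\Lambda\subseteq I$. Its \emph{difference} is $\#(\Lambda\setminus I)$, and its \emph{Frobenius number} is $\max({\mathbb Z}\setminus I)$. We write $F$ for the Frobenius number of $\Lambda$ itself. All intervals are intervals of integers.

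\subsection{The upper bound}

The pigeonhole argument that gives $F\leq 2g-1$ also proves \cite[Theorem 3]{BLV}.

\begin{theorem}\label{t:ideal}
An ideal $I$ with difference $d$ has Frobenius number at most $d+2g-1$.
\end{theorem}

\begin{IEEEproof}
Let $n$ be the Frobenius number of $I$. If $z\in I\cap[0,n]$, then $n-z$ is a gap, since otherwise $n=z+(n-z)\in I$. So $[0,n]$ has at most $g$ elements in $I$. It has at most $d+g$ elements outside $I$. Hence $n+1\leq d+2g$.
\end{IEEEproof}

\subsection{The case of equality}

Let $G(i)$ be the number of pairs of gaps with sum $\lambda_i$. The count in the next lemma is standard \cite[Theorem 5.24]{HoLiPe}, and the last step of its proof adapts \cite[Lemma 4]{BLV}.

\begin{lemma}\label{l:count}
For $i>0$ we have $\#D(i)\geq\lambda_i+1-2g$, and the following are equivalent:
(a) equality holds; (b) $\lambda_i-H\subseteq\Lambda$; (c) $G(i)=0$.
\end{lemma}

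\begin{IEEEproof}
Put $n=\lambda_i$. Then $D(i)=[0,n]\setminus(H\cup(n-H))$, which gives the inequality. Equality means that $H$ and $n-H$ are disjoint subsets of $[0,n]$, and this is (b). Clearly (b) implies (c). For the converse it suffices to see that (c) allows no gap larger than $n$. Let $h$ be the least such gap. Since $h>n\geq\lambda_1$, the integer $h-\lambda_1$ is a gap, and so it is smaller than $n$. Then $n-(h-\lambda_1)$ lies strictly between $0$ and $\lambda_1$ and is a gap too, contradicting (c).
\end{IEEEproof}

Let $K=\{F-h:h\in{\mathbb Z}\setminus\Lambda\}$. Since $F-\lambda\notin\Lambda$ for all $\lambda\in\Lambda$, we have
\[
K=\Lambda\cup\{h:h\notin\Lambda,\ F-h\notin\Lambda\}.
\]
With this notation, \cite[Theorem 7]{BLV} reads as follows.

\begin{theorem}\label{t:equality}
Let $g>0$, let $I$ be an ideal with difference $d>0$, and put $N=d+2g-1$. The following are equivalent.
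\begin{enumerate}
\item $I$ has Frobenius number $N$.
\item $I=\Lambda\setminus D(i)$ for some $i>0$ with $G(i)=0$.
\item $\Lambda\setminus I=\Lambda\cap(N-\Lambda)$.
\item $I=\lambda_i-({\mathbb Z}\setminus\Lambda)$ for some $i$ with $G(i)=0$.
\item $I=a+K$ for some nonzero $a\in\Lambda$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Since $N\geq 2g>F$, we have $N=\lambda_j$ for some $j>0$, and $\Lambda\cap(N-\Lambda)=D(j)$.

(1)$\Rightarrow$(3): As $N\notin I$, we have $D(j)\subseteq\Lambda\setminus I$. By Lemma~\ref{l:count}, $\#D(j)\geq d$, so the two sets are equal.

(3)$\Rightarrow$(2): Here $\#D(j)=d=\lambda_j+1-2g$, so $G(j)=0$ by Lemma~\ref{l:count}.

(2)$\Rightarrow$(4): By Lemma~\ref{l:count}, $\lambda_i-h\in\Lambda$ for every gap $h$. In particular $\lambda_i\geq F$, so the same holds for every $h<0$. Thus $\lambda_i-({\mathbb Z}\setminus\Lambda)$ is contained in $\Lambda$, and it equals $\Lambda\setminus D(i)$ by the definition of $D(i)$.

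(4)$\Rightarrow$(5): We have $I=a+K$ with $a=\lambda_i-F$. Now $a\in I$ because $0\in K$, and $0\notin I$ because $d>0$.

(5)$\Rightarrow$(1): Write $a+F=\lambda_i$, where $i>0$. Then $I=\lambda_i-({\mathbb Z}\setminus\Lambda)$. So $I$ has Frobenius number $\lambda_i$, and $\Lambda\setminus I=D(i)$. Since $\lambda_i-H\subseteq I\subseteq\Lambda$, Lemma~\ref{l:count} gives $d=\lambda_i+1-2g$.
\end{IEEEproof}

\begin{remark}
The condition $i>0$ in (2) is not written in \cite{BLV}, but it is needed when $g>0$. Indeed, $G(0)=0$, while $\Lambda\setminus D(0)$ has difference $1$ and contains $2g$. If $g=0$, then $I=d+{\mathbb N}_0$, and all five statements hold with $i=d-1\geq0$ and $a=d$.
\end{remark}

\section{Bounding the Feng-Rao numbers by the genus}

\subsection{Order bounds and Feng-Rao numbers}

For $r\geq1$ and $m\geq0$, the $r$-th order bound is
\[
\delta_r(m)=\min_{m<i_1<\dots<i_r}\#\bigl(D(i_1)\cup\dots\cup D(i_r)\bigr).
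\]
Suppose that $\Lambda$ is the Weierstrass semigroup of a curve at a rational point $P$, and that $C$ is the dual of the code obtained by evaluating $L(\lambda_mP)$ at other rational points. Then, for $r\leq\dim C$, the $r$-th generalized Hamming weight of $C$ is at least $\delta_r(m)$ \cite{HePe}.

The Feng-Rao number $E_r$ is the constant such that
\begin{equation}\label{eq:def}
\delta_r(m)=m+2-g+E_r
\end{equation}
for all large $m$ \cite[Theorem 3]{FaMu}. We will bound $\delta_r(m)$ for every $m$, so \eqref{eq:def} serves only as the definition of $E_r$.

\subsection{Proof of the bound}

\begin{theorem}\label{t:main}
For all $r\geq1$ and $m\geq0$,
\[
\delta_r(m)\geq m+2-g+\min\{2r-2,\ r-1+g\}.
\]
In particular,
\begin{equation}\label{eq:main}
E_r\geq\min\{2r-2,\ r-1+g\}.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $x_1<\dots<x_r$ be elements of $\Lambda$ larger than $\lambda_m$, and let $D$ be the union of their sets of divisors. Let $u_1<\dots<u_k$ be those among $\lambda_0,\dots,\lambda_m$ that are not in $D$. The other $m+1-k$ are in $D$, and so are $x_1,\dots,x_r$. Hence
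\begin{equation}\label{eq:count}
\#D\geq m+1+r-k.
\end{equation}
Every difference $x_s-u_t$ is positive, and it is not in $\Lambda$ because $u_t\notin D$. So, if $k>0$, then
\[
x_1-u_k<\dots<x_1-u_1<x_2-u_1<\dots<x_r-u_1
\]
is a chain of $k+r-1$ gaps. Therefore either $k\leq g+1-r$ or $k=0$. By \eqref{eq:count}, $\#D\geq\min\{m+2r-g,\ m+1+r\}$, which is the claimed bound.
\end{IEEEproof}

An \emph{interval of gaps} is a maximal set of consecutive gaps. The next statement contains Theorem 11 and Corollary 13 of \cite{BLV}. The hypothesis $\lambda_m>F$ of the latter is no longer required.

\begin{corollary}\label{c:BLV}
Let $\ell\geq2$, let $n_{\ell-1}$ be the number of intervals of gaps with at least $\ell-1$ elements, and put
\[
B_\ell=\min\left\{r-2+\left\lceil\tfrac{r}{\ell-1}\right\rceil,\
r-1+\left\lceil\tfrac{(\ell-1)n_{\ell-1}}{\ell}\right\rceil\right\}.
\]
Then $E_r\geq B_\ell$, and $\delta_r(m)\geq m+2-g+B_\ell$ for all $m\geq0$.
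\end{corollary}

\begin{IEEEproof}
We have $\lceil r/(\ell-1)\rceil\leq r$. Also $(\ell-1)n_{\ell-1}\leq g$, since the intervals are disjoint. So $B_\ell\leq\min\{2r-2,\,r-1+g\}$, and Theorem~\ref{t:main} applies.
\end{IEEEproof}

\subsection{Semigroups attaining the bound}

The same count shows when \eqref{eq:main} is an equality. A semigroup is \emph{ordinary} if $H=\{1,2,\dots,g\}$. It is \emph{hyperelliptic} if it contains $2$, in which case $H=\{1,3,\dots,2g-1\}$. The first statement below was known for $r>F$ \cite[Proposition 5]{FaMu}. The families in the second one are covered by \cite{FGL,DFGL}.

\begin{theorem}\label{t:sharp}
Let $r\geq2$.
\begin{enumerate}
\item If $r>g$, then $E_r=r-1+g$.
\item If $r\leq g$ and $\Lambda$ is ordinary or hyperelliptic, then $E_r=2r-2$.
\item If $r<g$ and $E_r=2r-2$, then $\Lambda$ is ordinary or hyperelliptic.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
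Take $m$ large, and keep the notation of the proof of Theorem~\ref{t:main}. In (1) and (2) only the upper bound on $E_r$ remains to be proved.

(1) All divisors of $\lambda_{m+1},\dots,\lambda_{m+r}$ are among $\lambda_0,\dots,\lambda_{m+r}$. So $\delta_r(m)\leq m+1+r$, that is, $E_r\leq r-1+g$.

(2) Here $H=\{1+te:0\leq t<g\}$ with $e=1$ or $e=2$. Choose $x_s=\lambda_{m+1}+(s-1)e$. An integer of $[x_1,x_r]$ other than $x_1,\dots,x_r$ exists only if $e=2$. It then differs from each $x_s$ by an odd number smaller than $2g$, so it is not in $D$. Thus \eqref{eq:count} is an equality. For $0\leq t\leq g-r$, the integer $x_1-1-te$ is in $\Lambda$ because $m$ is large. It is not in $D$, since its difference with $x_s$ is the gap $1+(s-1+t)e$. Hence $k\geq g+1-r$ and $\#D\leq m+2r-g$, so $E_r\leq2r-2$.

(3) Choose $X=\{x_1,\dots,x_r\}$ with $\#D=m+2r-g$, and let $U=\{u_1,\dots,u_k\}$. By \eqref{eq:count}, $k\geq g+1-r\geq2$. The set $X-U$ consists of gaps and has at least $k+r-1\geq g$ elements. So $X-U=H$ and $\#(X-U)=k+r-1$. Now, two finite sets $A,B\subseteq{\mathbb Z}$ with $\#A,\#B\geq2$ and $\#(A+B)=\#A+\#B-1$ are arithmetic progressions with the same step \cite[Section 5.1]{TaoVu}. Applying this to $X$ and $-U$, we see that $H$ is an arithmetic progression, and its first term is $1$. If $2\in H$, then $\Lambda$ is ordinary. Otherwise it is hyperelliptic.
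\end{IEEEproof}

In particular, \eqref{eq:main} is the best lower bound on $E_r$ that depends only on $r$ and $g$.

\subsection{A numerical comparison}

The semigroup $\{0,3,6,\dots,33,36,37,38,\dots\}$ is the example used in \cite[Section III-D]{BLV}. It has $g=24$, $n_1=n_2=12$, and no interval of three or more gaps. The two bounds compare as follows.
\[
\begin{array}{c|ccccc}
r & 6 & 8 & 15 & 20 & 25\\ \hline
\max_\ell B_\ell & 10 & 13 & 21 & 27 & 32\\
\min\{2r-2,\,r-1+g\} & 10 & 14 & 28 & 38 & 48
\end{array}
\]
By Theorem~\ref{t:sharp}, the last entry is the exact value of $E_{25}$.

\end{document}
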